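\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Modular group algebras and dihedral central quotients]
{A short solution of the modular isomorphism problem for two-generated
$2$-groups with dihedral central quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Margolis and Sakurai determined when a two-generated finite $2$-group with
dihedral central quotient shares its modular group algebra with a
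non-isomorphic group. We give a short proof of their theorem over every field
of characteristic~$2$. The group algebra is spanned by four elements over a
central subalgebra, and this yields an exact formula for the squares of the
generators of a second group base. All the required non-isomorphisms of
algebras are deduced from that formula by one argument.
\end{abstract}

\maketitle

\section*{Introduction}

Is a finite $p$-group determined by its group algebra over a field of
characteristic~$p$? This is the \emph{modular isomorphism problem}, recorded
in Brauer's survey~\cite{Bra63}. Garc\'{\i}a-Lucas, Margolis and del
R\'{\i}o~\cite{GLMdR22} showed that the answer is no for $p=2$. Their examples
were extended to a three-parameter family by Margolis and Sakurai~\cite{MS25},
and by Bagi\'nski and Zabielski~\cite{BZ}.

Here a group is \emph{dihedral} if it is non-abelian and generated by two
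involutions. Let $\cD$ be the class of two-generated finite $2$-groups $G$
whose central quotient $G/\Z(G)$ is dihedral. The examples just mentioned lie
in $\cD$, and the main result of~\cite{MS25} says that $\cD$ contains no
others.

\begin{main}[Margolis--Sakurai]\label{main:A}
Let $\F$ be a field of characteristic~$2$, let $G\in\cD$, and let $H$ be a
finite $2$-group. The following are equivalent.
\begin{enumerate}
\item $\F G\cong\F H$ and $G\not\cong H$.
\item There are integers $n>m>\ell\ge2$ such that $G$ and $H$ are isomorphic,
in some order, to
\begin{gather*}
\langle\, x,y,z \mid x^{2^n}=1,\ y^{2^m}=1,\ z^{2^\ell}=1,\ [y,x]=z,\
   z^x=z^y=z^{-1}\,\rangle,\\
\langle\, x,y,z \mid x^{2^n}=1,\ y^{2^m}=x^{2^m},\ z^{2^\ell}=1,\ [y,x]=z,\
   z^x=z^y=z^{-1}\,\rangle.
\end{gather*}
\end{enumerate}
\end{main}

The difficult implication is (1)$\Rightarrow$(2), and the only earlier proof
that we know is the one in~\cite{MS25}. It compares six families of groups in
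five ranges of the parameters. Its tools are the center, theorems of
K\"ulshammer and Quillen, the known solution for groups of maximal
class~\cite{Car77,Bag92}, and kernels of power maps computed in a Jennings
basis. The four cases left after that are settled by a ``group base
approximation'' modulo powers of the augmentation ideal, a method later
developed into an algorithm~\cite{MS26}.

We replace all of this by one calculation and four short consequences. A group
$G\in\cD$ has generators $x,y$ with central squares. Then $t=xy+yx$ is central
in $\F G$, and $\F G$ is spanned by $1,x,y,xy$ over $\F[x^2,y^2,t]$. Squares
can therefore be computed exactly, as in the Clifford algebra of a binary
quadratic form (Lemma~\ref{lem:Squares}). No Jennings theory is needed, and
the groups of maximal class require no separate treatment. Beyond basic facts
we use only two classical theorems, due to Deskins and Taussky.

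Sections~\ref{sec:Groups} and~\ref{sec:Iso} give the presentations of the
groups and the implication (2)$\Rightarrow$(1). They follow
\cite{MS25,BZ,MSS23} and are included to make the proof self-contained. The
new argument is in Section~\ref{sec:NonIso}. It keeps three ideas
from~\cite{MS25}: the centrality of a square restricts the coefficient of
$xy$; powers can be projected to $\F\Z(G)$; and the involution of the derived
subgroup can be computed both from a commutator and as a power of a central
element. The argument also covers a case in which the kernel computation in
the arXiv version of~\cite{MS25} does not separate the algebras
(Remark~\ref{rmk:Kernel}).

\section{Preliminaries}

Throughout, $\F$ is a field of characteristic~$2$, and $G$ and $H$ are finite
$2$-groups. We write $G'$, $\Z(G)$ and $\Phi(G)$ for the derived subgroup, the
center and the Frattini subgroup, and we put $g^h=h^{-1}gh$ and
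$[g,h]=g^{-1}g^h$. In an algebra $R$ we put $u\circ v=uv+vu$, and $[R,R]$
denotes the span of these elements.

The augmentation $\eps\colon\F G\to\F$ has nilpotent kernel $\Delta$, and the
units of $\F G$ are the elements outside $\Delta$. The ideal $I$ generated by
$[\F G,\F G]$ is the kernel of $\F G\to\F[G/G']$. The two theorems that we
quote are as follows.
\begin{itemize}
\item (Deskins~\cite{Des56}) Finite abelian $2$-groups with isomorphic group
algebras over $\F$ are isomorphic.
\item (Taussky, see \cite[III, Satz~11.9]{Hup67}) A non-abelian finite
$2$-group whose derived subgroup has index~$4$ has a cyclic subgroup of
index~$2$.
\end{itemize}

Let $\pi\colon\F G\to\F\Z(G)$ be the linear map that fixes the central
elements of $G$ and sends the other elements of $G$ to zero. The next lemma is
standard, cf.~\cite[Section~III.6]{Seh78}.

\begin{lem}\label{lem:Pi}
The map $\pi$ is $\F\Z(G)$-linear and vanishes on $[\F G,\F G]$. On
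$\Z(\F G)$ it is an algebra homomorphism with kernel
$\Z(\F G)\cap[\F G,\F G]$.
\end{lem}

\begin{proof}
Linearity over $\F\Z(G)$ is clear. For $g,h\in G$ the elements $gh$ and $hg$
are conjugate, so $\pi(gh)=\pi(hg)$. The class sum of a non-central element is
a sum of an even number of conjugates, so it lies in $[\F G,\F G]$. Hence
$\Z(\F G)$ is the direct sum of the subalgebra $\F\Z(G)$ and the ideal
$\Z(\F G)\cap[\F G,\F G]$ of $\Z(\F G)$, and $\pi$ is the projection onto the
first summand.
\end{proof}

\begin{lem}\label{lem:Pair}
Let $x,y$ be units of an $\F$-algebra whose squares commute with $x$ and $y$.
Put $z=[y,x]$ and $t=x\circ y$. Then $z^x=z^y=z^{-1}$, the element $t$
commutes with $x$ and $y$, and
\[
t^j=(xy)^j(1+z)^j\qquad(j\ge0).
\]
\end{lem}

\begin{proof}
We have $1=[y,x^2]=zz^x$ and $1=[y^2,x]=z^yz$. Also $x\circ t=x^2\circ y=0$,
and likewise $y\circ t=0$. Finally, $t=xy(1+z)$ and $xy$ commutes with $z$.
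\end{proof}

\section{Presentations of groups}\label{sec:Groups}

Given $n\ge m\ge1$, $\ell\ge2$ and $\rho,\sigma,\tau\in\{0,1\}$, define
\[
G_{\rho\sigma\tau}=\Biggl\langle\, x,y,z \Biggm|
\begin{gathered}
x^{2^n}=w^\rho,\quad y^{2^m}=x^{\sigma2^m}w^\tau,\quad z^{2^\ell}=1,\\
[y,x]=z,\quad z^x=z^y=z^{-1}
\end{gathered}\,\Biggr\rangle,
\]
where $w$ stands for $z^{2^{\ell-1}}$. In this group $x^2$, $y^2$ and $w$ are
central, and the derived subgroup is $\langle z\rangle$. The abelianization is
the direct product of the cyclic groups generated by $x$ and $x^{-\sigma}y$,
of orders $2^n$ and $2^m$. In particular
$|G_{\rho\sigma\tau}|\le2^{n+m+\ell}$.

Call $(\rho,\sigma,\tau)$ \emph{admissible} if either $n>m$ and $\rho\tau=0$,
or $n=m$ and the triple is $(0,0,0)$, $(1,0,0)$ or $(1,1,0)$. These are the
normal forms of \cite[Section~2]{MS25}.

\begin{prop}\label{prop:Normal}
Let $G\in\cD$. Then $\Z(G)G'=\Phi(G)$. Moreover
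$G/G'\cong C_{2^n}\times C_{2^m}$ and $|G'|=2^\ell$ for some $n\ge m\ge1$ and
$\ell\ge2$, and $G\cong G_{\rho\sigma\tau}$ for an admissible triple. For the
corresponding generators, the group $Q=\langle x^2,y^2\rangle$ satisfies
\begin{equation}\label{eq:Q}
Q\cong C_{2^{n-1+\rho}}\times C_{2^{m-1+\tau}},\qquad
n-1+\rho\ge m-1+\tau.
\end{equation}
\end{prop}

\begin{proof}
Both $G$ and $G/\Z(G)$ have Frattini quotient of order~$4$, so
$\Z(G)\le\Phi(G)$. Lifts $x,y$ of two involutions generating $G/\Z(G)$
therefore generate $G$. Their squares are central, so $\Z(G)G'=\Phi(G)$. By
Lemma~\ref{lem:Pair}, both $x$ and $y$ invert $z=[y,x]$, whence
$G'=\langle z\rangle$. As $G/\Z(G)$ is non-abelian, $z$ is not central. So $z$
has order $2^\ell\ge4$, and $G'\cap\Z(G)=\langle w\rangle$. Write
$G/G'\cong C_{2^n}\times C_{2^m}$ with $n\ge m\ge1$.

If $n=m$, then $x^{2^n},y^{2^n}\in\langle w\rangle$. After interchanging $x$
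and $y$ if necessary, this pair is $(1,1)$, $(w,1)$ or $(w,w)$. These are the
three admissible cases.

If $n>m$, we may assume that $x$ has order $2^n$ modulo $G'$. Then
$y^{2^m}\in x^jG'$ for some $j$, and $2^m$ divides $j$ because $G/G'$ has
exponent $2^n$. Multiplying $y$ by an even power of $x$, we arrange that
$j=\sigma2^m$ with $\sigma\in\{0,1\}$. Now $x^{2^n}$ and
$x^{-\sigma2^m}y^{2^m}$ are central elements of $G'$, say $w^\rho$ and
$w^\tau$. If $\rho=\tau=1$, replacing $y$ by $yx^{2^{n-m}}$ makes $\tau=0$.

In both cases $G$ is a quotient of $G_{\rho\sigma\tau}$ of order
$2^{n+m+\ell}$, so $G\cong G_{\rho\sigma\tau}$. The group $Q$ is generated by
$x^2$ and $x^{-2\sigma}y^2$, which have orders $2^{n-1+\rho}$ and
$2^{m-1+\tau}$. The two cyclic groups that they generate intersect inside
$G'$, and one of them meets $G'$ trivially because $\rho\tau=0$. So their
product is direct. The inequality holds because $\tau=1$ requires $n>m$.
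\end{proof}

The following lemma is contained in~\cite{MSS23}.

\begin{lem}\label{lem:Class}
If $G\in\cD$ and $\F G\cong\F H$, then $H\in\cD$, with the same $n$, $m$ and
$\ell$ as $G$.
\end{lem}

\begin{proof}
Deskins' theorem, applied to $\F G/I$, gives $H/H'\cong G/G'$. So $H$ is
two-generated and $|H'|=|G'|\ge4$. Class sums of non-central elements lie in
$I$, so the image of $\Z(\F G)$ in $\F G/I$ has dimension $|\Z(G)G':G'|$. The
same holds for $H$, and hence $|H:\Z(H)H'|=|G:\Z(G)G'|=4$.

Thus $H/\Z(H)$ has a cyclic subgroup of index~$2$; this is clear if it is
abelian, and is Taussky's theorem otherwise. The preimage $M$ of this subgroup
in $H$ is abelian. Choose generators $a,b$ of $H$ outside $M$. Then $a^2\in M$
commutes with $a$ and with $M$, so it is central, and so is $b^2$. By
Lemma~\ref{lem:Pair}, the element $[b,a]$ generates $H'$ and is inverted by
$a$. It has order at least~$4$, so it is not central. Hence $H/\Z(H)$ is
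dihedral.
\end{proof}

\section{Isomorphic modular group algebras}\label{sec:Iso}

The groups in Theorem~\ref{main:A} are $G_{000}$ and $G_{010}$. The algebra
isomorphism below is the one found in~\cite{MS25}, and the embedding into a
direct product is taken from~\cite{BZ}.

\begin{prop}\label{prop:Iso}
If $n>m>\ell\ge2$, then $G_{000}\not\cong G_{010}$ and
$\F G_{000}\cong\F G_{010}$.
\end{prop}

\begin{proof}
Let $d_1,d_2$ be involutions generating a dihedral group $D$ of order
$2^{\ell+2}$, and let $c_1,c_2$ generate $C_{2^n},C_{2^m}$. In
$D\times C_{2^n}\times C_{2^m}$ the elements $x=d_1c_1$, $y=d_2c_1^\sigma c_2$
and $z=[y,x]$ satisfy the relations of $G_{0\sigma0}$, and $z$ has order
$2^\ell$. Hence $|G_{0\sigma0}|=2^{n+m+\ell}$.

The centralizer of the derived subgroup of $G_{0\sigma0}$ is the maximal
subgroup $\langle xy,x^2,y^2,z\rangle$. Its image in the abelianization has
exponent $2^n$ if $\sigma=0$, and $2^{n-1}$ if $\sigma=1$. So the two groups
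are not isomorphic.

Let $a,b$ be the first two generators in the presentation of $G_{010}$. By
Lemma~\ref{lem:Pair}, the element $t=a\circ b$ is central in $\F G_{010}$ and
$t^{2^\ell}=0$. Consider the units $x=a$, $y=1+a+b$ and $z=[y,x]$. The squares
$x^2$ and $y^2=1+a^2+b^2+t$ are central, and $x\circ y=t$. A second
application of Lemma~\ref{lem:Pair} gives $z^x=z^y=z^{-1}$ and
$z^{2^\ell}=1$. Also $x^{2^n}=1$ and, since $m>\ell$,
\[
y^{2^m}=1+a^{2^m}+b^{2^m}+t^{2^{m-1}}=1.
\]
We obtain a homomorphism $\F G_{000}\to\F G_{010}$ whose image contains $a$
and $b$. It is onto, and so bijective by dimension.
\end{proof}

\section{Non-isomorphic modular group algebras}\label{sec:NonIso}

Let $G\in\cD$ and $\F G\cong\F H$. We identify both algebras with one algebra
$R$; the maps $\eps$ and $\pi$ refer to the basis $G$. By
Lemma~\ref{lem:Class} and Proposition~\ref{prop:Normal}, the two groups have
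normal forms with the same $n,m,\ell$. For $G$ we keep the symbols
$x,y,z,w,Q,\rho,\sigma,\tau$. For $H$ we write $a,b$ in place of $x,y$, and
attach a subscript $H$ to the other symbols. Put
\[
N=2^{\ell-1}\ge2,\qquad k=2^{m-1},\qquad t=x\circ y,\qquad t_H=a\circ b.
\]

By Lemma~\ref{lem:Pair}, both $t$ and $t_H$ are central in $R$, and
$I=tR=t_HR$. Since $R$ is free over $\F\langle z\rangle\cong\F[T]/(T^{2N})$,
where $T=1+z$, the same lemma gives
\begin{equation}\label{eq:Ann}
I\supsetneq I^2\supsetneq\dots\supsetneq I^{2N}=0,\qquad
\{\,r\in R\mid t^jr=0\,\}=I^{2N-j}\quad(1\le j<2N),
\end{equation}
as well as
\begin{equation}\label{eq:W}
t^N=(xy)^N(1+w),\qquad t_H^N=(ab)^N(1+w_H).
\end{equation}
In particular $I^N=(1+w)R=(1+w_H)R$.

\subsection{Squares of generators}

The whole comparison of $G$ and $H$ rests on the next lemma.

\begin{lem}\label{lem:Squares}
For each $h\in\{a,b\}$ there are $s_h,\alpha_h,\beta_h\in\F Q$ and $u_h\in R$
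such that
\begin{align*}
h&\equiv s_h+\alpha_hx+\beta_hy \pmod I, &
\pi(h^2)&=s_h^2+\alpha_h^2x^2+\beta_h^2y^2,\\
u_h&\equiv\alpha_h\beta_h \pmod I, &
h^2&=\pi(h^2)+tu_h.
\end{align*}
Moreover, $t_H=td$ for a unit $d$ with
$d\equiv\alpha_a\beta_b+\alpha_b\beta_a \pmod I$.
\end{lem}

\begin{proof}
Let $S$ be the central subalgebra generated by $Q$ and $t$, so that
$S=\F Q+tS$. From $yx=xy+t$ we get $R=S+Sx+Sy+Sxy$ and
\begin{equation}\label{eq:Rules}
x\circ y=t,\qquad x\circ xy=tx,\qquad y\circ xy=ty,\qquad
(xy)^2=x^2y^2+txy.
\end{equation}
Write $h=s+\alpha x+\beta y+\gamma xy$ with $s,\alpha,\beta,\gamma\in S$. Then
\begin{equation}\label{eq:Quadratic}
h^2=(s^2+\alpha^2x^2+\beta^2y^2+\alpha\beta t+\gamma^2x^2y^2)+\gamma t(h+s).
\end{equation}
As $h^2$ is central, so is $\gamma th$. It commutes with the other generator
of $H$, which means that $\gamma tt_H=0$. Since $t\in t_HR$, we have
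$\gamma t^2=0$, and \eqref{eq:Ann} gives $\gamma\in I^{2N-2}\subseteq I^N$.
Hence $\gamma\in I$ and $\gamma^2=0$.

Choose $s_h,\alpha_h,\beta_h\in\F Q$ congruent to $s,\alpha,\beta$ modulo
$tS$. Then $h\equiv s_h+\alpha_hx+\beta_hy\pmod I$, and \eqref{eq:Quadratic}
becomes
\[
h^2=s_h^2+\alpha_h^2x^2+\beta_h^2y^2+tu_h,\qquad
u_h\in\alpha\beta+\gamma(\alpha x+\beta y)+tS.
\]
Thus $u_h\equiv\alpha_h\beta_h\pmod I$. Also
$tu_h\in St+Stx+Sty\subseteq[R,R]$ by \eqref{eq:Rules}, so $\pi(tu_h)=0$. This
proves the four formulas.

Finally, $(tr)\circ r'=t(r\circ r')\in tI$ for all $r,r'\in R$. Therefore
\[
t_H\equiv(s_a+\alpha_ax+\beta_ay)\circ(s_b+\alpha_bx+\beta_by)
=(\alpha_a\beta_b+\alpha_b\beta_a)t\pmod{tI}.
\]
So $t_H=td$ with $d$ in the stated residue class. If $d$ were in $\Delta$,
then $I=I\Delta$ and hence $I=0$. So $d$ is a unit.
\end{proof}

\begin{lem}\label{lem:RhoTau}
We have $\rho=\rho_H$ and $\tau=\tau_H$.
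\end{lem}

\begin{proof}
Lemma~\ref{lem:Pi} for $H$ shows that $\F\Z(H)\cap[R,R]=0$. By the same lemma
for $G$, the map $\pi$ is an injective algebra homomorphism on $\F\Z(H)$. By
Lemma~\ref{lem:Squares}, it maps $\F Q_H$ into $\F Q$. By symmetry these two
algebras have the same dimension, so they are isomorphic. Now apply Deskins'
theorem and \eqref{eq:Q}.
\end{proof}

\subsection{The remaining parameter}

Assume from now on that $G\not\cong H$. Then $\sigma\ne\sigma_H$, and after
interchanging $G$ and $H$ we may assume that $\sigma=1$ and $\sigma_H=0$. Thus
\[
y^{2k}=x^{2k}w^\tau,\qquad b^{2k}=w_H^\tau.
\]
Admissibility has two consequences for $G$. First, $x^{2k}\ne1$, because
either $n>m$ or $x^{2k}=w$. Second, if $\tau=1$, then $\rho=0$ and so
$\langle x\rangle\cap G'=1$.

\begin{lem}\label{lem:Power}
We have $\eps(\alpha_b)=\eps(\beta_b)\ne0$ and
$\eps(\alpha_a)\ne\eps(\beta_a)$, and
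\begin{equation}\label{eq:Power}
1+w_H^\tau=\beta_b^{2k}x^{2k}(1+w^\tau)+t^ku_b^k.
\end{equation}
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:Pi} and~\ref{lem:Squares},
\[
\pi(1+b^{2k})=1+\pi(b^2)^k=q+\beta_b^{2k}x^{2k}(1+w^\tau),
\]
where
\[
q=(1+s_b)^{2k}+(\alpha_b+\beta_b)^{2k}x^{2k}.
\]
The $2k$-th powers of elements of $Q$ lie in $\langle x^{4k}\rangle$. So the
two summands of $q$ are supported on the cosets $\langle x^{4k}\rangle$ and
$x^{2k}\langle x^{4k}\rangle$, which are distinct because $x^{2k}\ne1$.

The element $1+b^{2k}=1+w_H^\tau$ lies in $(1+w^\tau)R$. As $\pi$ is
$\F\Z(G)$-linear, so does $q$. For $\tau=0$ this says that $q=0$. For $\tau=1$
it gives $q\in\F\langle x\rangle\cap I=0$. In either case both summands of $q$
vanish, and so $\eps(\alpha_b)=\eps(\beta_b)$. The two inequalities follow
from
\[
0\ne\eps(d)=\eps(\beta_b)\bigl(\eps(\alpha_a)+\eps(\beta_a)\bigr).
\]
Finally, $b^{2k}=\pi(b^2)^k+t^ku_b^k$ together with $q=0$ gives
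\eqref{eq:Power}.
\end{proof}

\begin{lem}\label{lem:MgtL}
We have $m>\ell$.
\end{lem}

\begin{proof}
We must show that $k>N$. Note that $u_b$ is a unit, since
$\eps(u_b)=\eps(\beta_b)^2\ne0$. If $\tau=0$, then \eqref{eq:Power} gives
$t^k=0$, so $k\ge2N$. If $\tau=1$, it gives $t^k\in I^N$, so $k\ge N$ by
\eqref{eq:Ann}. If $\tau=1$ and $k=N$, then by \eqref{eq:W} it reads
\[
1+w_H=(1+w)\bigl(\beta_b^{2N}x^{2N}+(xy)^Nu_b^N\bigr).
\]
The second factor has augmentation $\eps(\beta_b)^{2N}+\eps(\beta_b)^{2N}=0$.
Hence $I^N=I^N\Delta$, which is impossible as $I^N\ne0$.
\end{proof}

\begin{lem}\label{lem:Split}
We have $\rho=\tau=0$.
\end{lem}

\begin{proof}
Suppose not. Then either $w=x^{2^n}$ and $w_H=a^{2^n}$, or
$w=(x^{-2}y^2)^k$ and $w_H=b^{2k}$. Let $P=\{\,g^{2N}\mid g\in Q\,\}$. By
Lemma~\ref{lem:MgtL}, both $2^{n-1}$ and $k$ are multiples of $2N$. So
$w\in P$, and $w_H$ is a power of $a^{4N}$ or of $b^{4N}$. Since $t^{2N}=0$,
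Lemma~\ref{lem:Squares} gives $h^{4N}=\pi(h^2)^{2N}\in\F P$ for
$h\in\{a,b\}$. Therefore
\[
1+w_H\in\F P\cap(1+w)R=(1+w)\F P.
\]
Write $1+w_H=(1+w)f$ with $f\in\F P$. By \eqref{eq:W}, the equation
$t_H^N=t^Nd^N$ says that $1+w$ annihilates $(ab)^Nf+(xy)^Nd^N$. Hence so does
$t^N$, and \eqref{eq:Ann} yields
\begin{equation}\label{eq:Last}
(ab)^Nf\equiv(xy)^Nd^N\pmod I.
\end{equation}

Let $C=\langle e\rangle$ be cyclic of order $2N$. As $2N$ divides $2^n$ and
$\sigma=1$, there is an algebra homomorphism $\varphi\colon R\to\F C$ with
$\varphi(x)=\varphi(y)=e$. It vanishes on $I$. It maps $P$ to $1$ and $Q$ into
$\langle e^2\rangle$, so $\varphi(f)\in\F$ and $\varphi(\xi)^N=\eps(\xi)^N$
for all $\xi\in\F Q$. By Lemma~\ref{lem:Squares},
\[
\varphi(d)^N=\eps(d)^N,\qquad
\varphi(h)^N=\eps(s_h)^N+\eps(\alpha_h+\beta_h)^Ne^N\quad(h\in\{a,b\}).
\]
So Lemma~\ref{lem:Power} shows that $\varphi(b)^N$ is a scalar and that
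$\varphi(a)^N$ is not. But $\varphi(xy)^N=1$, and applying $\varphi$ to
\eqref{eq:Last} gives
\[
\varphi(a)^N\varphi(b)^N\varphi(f)=\eps(d)^N\in\F\smallsetminus\{0\}.
\]
This forces $\varphi(a)^N$ to be a scalar, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Proposition~\ref{prop:Iso} shows that (2) implies (1). Assume (1). By
Lemmas~\ref{lem:RhoTau}, \ref{lem:MgtL} and~\ref{lem:Split}, the groups $G$
and $H$ are, in some order, $G_{010}$ and $G_{000}$ with $m>\ell\ge2$. As the
triple $(0,1,0)$ is admissible only for $n>m$, this is (2).
\end{proof}

\begin{rmk}\label{rmk:Kernel}
For $n>m=\ell$, the arXiv version of \cite[Section~4.2]{MS25} separates
$\F G_{100}$ from $\F G_{110}$ by the kernel of the $2^m$-power map
$\Delta/\Delta^2\to\Delta^{2^m}/\Delta^{2^m+1}$, which is listed as trivial
for $G_{110}$. However, in that group $(xy^{-1})^{2^m}=w=x^{2^n}$. So
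$g=x^{2^{n-m}}xy^{-1}$ lies outside the Frattini subgroup and satisfies
$g^{2^m}=1$, and $1+g+\Delta^2$ is a non-zero element of the kernel. We have
not compared this passage with the journal version. The statement of the
theorem is unaffected, since Lemma~\ref{lem:MgtL} separates these two
algebras.
\end{rmk}

\end{document}
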